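\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathscr P}
\newcommand{\XX}{X_0}
\newcommand{\DD}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial^*}
\newcommand{\sm}{\setminus}
\newcommand{\subs}{\mathrel{\widetilde\subset}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Brittle fracture in arbitrary varying domains]
{Limits of Dirichlet problems for brittle fracture energies in arbitrary
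varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\Gamma$-limits of the Mumford--Shah and Griffith energies
when the displacement is required to vanish on an arbitrary sequence of
sets, in every dimension and for every growth exponent $p>1$. Along a
subsequence, the limit contains a capacitary measure of the set where the
displacement is not zero, and a modified toughness on the cracks having two
non-zero traces. Both are given by explicit formulas which depend only on
the sets. We prove two-sided bounds for the toughness in terms of the
measure, and we show that the measure does not determine it.
\end{abstract}
\maketitle

\section{Introduction}

Dirichlet problems in domains with many small holes have been studied
since the work of Marchenko and Khruslov \cite{MK} and of Cioranescu and
Murat \cite{CM}, who found that the holes leave a lower order term in the
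limit. For Sobolev energies no geometric hypothesis is needed. Dal Maso
and Mosco \cite{DMM} proved that, whatever the sets $E_j$ are, a
subsequence of the Dirichlet integrals restricted to functions vanishing
on $E_j$ $\Gamma$-converges to $\int|\nabla u|^2dx+\int u^2d\mu$ for some
Borel measure $\mu$. Carriero, Dal Maso, Leaci and Pascali \cite{CDLP2}
developed a corresponding theory of obstacles for the area functional.

Much less is known for the Mumford--Shah and Griffith energies
\begin{equation}\label{eq:model}
\int|\nabla u|^pdx+\HH(J_u),\qquad \int|e(u)|^pdx+\HH(J_u),
\end{equation}
where $J_u$ is the jump set of $u$ and $e(u)$ its symmetric gradient. In
the variational theory of fracture \cite{FM}, the constraint $u=0$ on
$E_j$ describes a brittle body which is clamped on $E_j$ and may free
itself by cracking. Focardi and Gelli \cite{FG1} treated scalar energies
of the first type with $\e$-periodic holes. They showed that the critical
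size is $\e^{n/(n-1)}$, and that the extra term is governed by the
$1$-capacity of the reference hole. In \cite{FG2} they computed the
relaxation for one fixed obstacle. To our knowledge the analogue of the
theorem of Dal Maso and Mosco has remained open for both energies, and for
Griffith's energy we know of no result even with periodic holes.

In this paper we solve the problem for both energies. For an arbitrary
sequence $(E_j)$, up to a subsequence, the bulk term in \eqref{eq:model}
is unchanged in the limit and the surface term becomes
\begin{equation}\label{eq:intro}
\mu(\{\tilde u\neq0\})+\HH(J_u\cap\{u^+=0\text{ or }u^-=0\})
+\int_{J_u\cap\{u^+\neq0,\,u^-\ne0\}}\beta(x,\nu_u)\,d\HH
\end{equation}
(Theorem~\ref{main}). Here $\tilde u$ is the approximate limit of $u$ and
$u^\pm$ are its traces. The measure $\mu$ is the cost of cutting the
obstacles out of the body. The density $\beta$ is the cost of doing so
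while opening a crack, part of which may be formed by the cuts themselves.
The pair $(\mu,\beta)$ does not depend on $p$, and it is the same for the
two energies. If $\vartheta$ is the density of $\mu$ on the crack, then
$1+\vartheta/2\le\beta\le\min\{2,1+\vartheta\}$ (Theorem~\ref{bounds}).
In contrast with the Sobolev case, a single measure does not describe the
limit: we give two sequences with the same $\mu$, one attaining the lower
bound and the other the upper bound.

We construct $\mu$ from perimeters with a volume penalization, as in De
Giorgi's measure for thin obstacles \cite{DGCP}, \cite{CDLP1}. Optimal
microstructures are inserted along the crack through a joining lemma. It
is based on De Giorgi's slicing and averaging method \cite{DG}, which was
adapted to perforated domains by Ansini and Braides \cite{AB} (see also
\cite{F}). The lower bound uses the coarea formula, which is not available
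when only $e(u)$ is controlled. We therefore show that the full gradients
of a sequence with bounded Griffith energy become bounded in $L^p$ after
an arbitrarily small amount of crack is added. In the plane, estimates of
this kind are due to Friedrich \cite{Fr} and to Friedrich and Solombrino
\cite{FS}. Our proof relies on the Korn inequality for small jump sets of
Cagnetti, Chambolle and Scardia \cite{CCS}, and on the piecewise rigidity
theorem of Chambolle, Giacomini and Ponsiglione \cite{CGP}.

The results are stated in Section~\ref{statement}. Section~\ref{prelim}
contains the facts on functions with jumps and on capacities that we need,
and Section~\ref{korn} the gradient estimate. The theorems are proved in
Section~\ref{proof}. Section~\ref{examples} deals with separated holes and
with the example just mentioned.

\section{Statement of the Main Result}\label{statement}

\subsection{Basic Notations}
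Throughout, $n\ge2$, $p\in(1,\infty)$, $\Om\subset\R^n$ is bounded and
open, and $\alpha$ is the volume of the unit ball of $\R^{n-1}$. We write
$A\subs B$ if $\HH(A\sm B)=0$. For a measurable set $G$, the sets of points
of density $0$ and $1$ are $G^0$ and $G^1$, and
$\bd G:=\R^n\sm(G^0\cup G^1)$. The perimeter is $P(G;U)=\HH(U\cap\bd G)$,
with $P(G)=P(G;\R^n)$. The class of sets of finite measure and finite
perimeter is $\PP$. We put $\Pi_{x,\nu}:=\{y:(y-x)\cdot\nu>0\}$. A
\emph{rigid motion} is an affine map with skew-symmetric gradient.

We treat two cases at once (see \cite{AFP} and \cite{DM} for the spaces):
\begin{itemize}
\item[(MS)] $X$ consists of the $u\in GSBV^p(\R^n;\R^d)$ with $u=0$ a.e.
outside $\Om$, and $\DD u:=\nabla u$;
\item[(G)] $d=n$, $X$ consists of the $u\in GSBD^p(\R^n)$ with $u=0$ a.e.
outside $\Om$, and $\DD u:=e(u)$.
\end{itemize}
In both cases $\DD u\in L^p$ and $\HH(J_u)<\infty$. For $u\in X$ define the
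disjoint Borel sets
\[
S_u:=\{x:\tilde u(x)\text{ exists in }\R^d\sm\{0\}\},\quad
J_u^2:=\{x\in J_u:u^+(x)\ne0,\ u^-(x)\neq0\},\quad J^1_u:=J_u\sm J_u^2 .
\]
We say that $u$ \emph{vanishes on} a set $E$ if $\tilde u(x)=0$ for
$\HH$-a.e. $x\in E$.

\subsection{$\Gamma$-convergence}
Let $L^0$ be the space of measurable maps $\Om\to\R^d$, extended by zero,
with the topology of convergence in measure. Functionals $\FF_j$ on $L^0$
$\Gamma$-converge to $\FF$ if $\FF(u)\le\liminf_j\FF_j(u_j)$ whenever
$u_j\to u$, and if every $u$ has a \emph{recovery sequence} $u_j\to u$ with
$\limsup_j\FF_j(u_j)\le\FF(u)$.

\subsection{Assumptions and Statement of the Main Result}
Let $f(x,\xi)\ge0$ be a Carath\'eodory function, convex in $\xi$, with
$c^{-1}|\xi|^p-a(x)\le f(x,\xi)\le c|\xi|^p+a(x)$ for some $c>0$ and
$a\in L^1(\Om)$. Let $E_j$ be \emph{any} sets with
$\R^n\sm\Om\subset E_j\subset\R^n$. Define
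\[
\FF_j(u):=\begin{cases}\displaystyle\int_\Om f(x,\DD u)\,dx+\HH(J_u)
&\text{if }u\in X\text{ and }u\text{ vanishes on }E_j,\\
+\infty&\text{otherwise in }L^0.\end{cases}
\]
Two geometric minimum problems describe the limit. The first one is
\[
\sigma_k(E):=\inf\{P(W)+k|W|:\ W\in\PP,\ E\subs W^1\},\qquad k\ge0;
\]
we call $\sigma_0$ the $1$-capacity. For a ball $U$ and a half-space $\Pi$,
the second one is
\[
m_j^k(U,\Pi):=\inf\Big\{\HH\big(U\cap(\bd G^+\cup\bd G^-)\big)
+k|(U\cap\Pi)\sm G^+|+k|(U\sm\Pi)\sm G^-|\Big\},
\]
where $G^+,G^-$ range over the disjoint sets of finite perimeter in $U$
such that $E_j\cap U\subs(G^+\cup G^-)^0$. Both quantities in the next
condition are bounded in $j$, so it always holds \emph{along a
subsequence}.
\begin{itemize}
\item[{\bf(Hp).}] The limits $\lim_j\sigma_k(E_j\cap K)$ and
$\lim_jm_j^k(U,\Pi)$ exist whenever $k>0$ is rational, $K$ is a finite
union of closed dyadic cubes, and $U$, $\Pi$ have rational parameters.
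\end{itemize}
For $A$ open, $B\subset\R^n$, $x\in\R^n$ and $|\nu|=1$ set
\begin{align}
c_k(A)&:=\sup_{K\subset A\text{ compact}}\limsup_j\sigma_k(E_j\cap K),&
\mu(B)&:=\sup_{k\in\N}\ \inf_{A\supset B\text{ open}}c_k(A),\label{eq:mu}\\
m^k(x,\nu,r)&:=\sup_{\rho<r}\limsup_jm_j^k(B_\rho(x),\Pi_{x,\nu}),&
\beta(x,\nu)&:=\sup_{L\in\N}\limsup_{\Q\ni r\to0^+}
\frac{m^{L/r}(x,\nu,r)}{\alpha r^{n-1}}.\label{eq:beta}
\end{align}
By Proposition~\ref{measure}, $\mu$ is a Borel measure with
$\mu\le C(n)\HH$, and $\beta\ge1$ is a Borel function. The expression
\eqref{eq:intro} is
\[
\Phi(u):=\mu(S_u)+\HH(J_u^1)+\int_{J_u^2}\beta(x,\nu_u)\,d\HH .
\]

\begin{theorem}\label{main}
Assume {\rm(Hp)}. In both cases {\rm(MS)} and {\rm(G)} the functionals
$\FF_j$ $\Gamma$-converge in $L^0$ to
\[
\FF(u):=\int_\Om f(x,\DD u)\,dx+\Phi(u)\quad\text{if }u\in X,
\qquad \FF(u):=+\infty\quad\text{otherwise}.
\]
If $u\in L^q$, $1\le q<\infty$, a recovery sequence can be chosen to
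converge in $L^q$.
\end{theorem}

\begin{theorem}\label{bounds}
Assume {\rm(Hp)}. Let $u\in X$ satisfy $\mu(S_u)<\infty$, and write
$\mu\res J_u=\vartheta\,\HH\res J_u$. Then
\begin{equation}\label{eq:bounds}
1+\tfrac12\vartheta\le\beta(\cdot,\nu_u)\le\min\{2,1+\vartheta\}
\qquad\HH\text{-a.e. on }J_u^2.
\end{equation}
In particular, $\Phi(u)=\HH(J_u)+\mu(S_u)$ for every $u\in X$ with
$\mu(J_u^2)=0$.
\end{theorem}

\begin{corollary}\label{minima}
Assume {\rm(Hp)} and let $g\in L^q(\Om;\R^d)$, $1\le q<\infty$. The infima
of $\FF_j(u)+\int_\Om|u-g|^qdx$ converge to the minimum of
$\FF(u)+\int_\Om|u-g|^qdx$. Every asymptotically minimizing sequence has a
subsequence converging in measure to a minimizer.
\end{corollary}

\begin{remark}
For measurable $E$, the condition $u=0$ a.e. on $E$ means that $u$ vanishes
on $E^1$. Almost everywhere constraints are thus included, after enlarging
$\Om$. So is the condition $u=u_0$ on $E_j$ with $u_0\in W^{1,p}$: subtract
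$u_0$ and use the integrand $f(x,\xi+\DD u_0(x))$.
\end{remark}

\section{Functions with Jumps and Capacities}\label{prelim}

\subsection{Generalities}
We use the following closure theorem (\cite[Theorem 4.36]{AFP},
\cite[Theorem 11.3]{DM}). Let $u_j\in X$ have
$\|\DD u_j\|_p+\HH(J_{u_j})$ bounded. If $u_j\to u$ in measure, then
$u\in X$, $\DD u_j\rightharpoonup\DD u$ in $L^p$, and
$\HH(J_u\cap A)\le\liminf_j\HH(J_{u_j}\cap A)$ for open $A$. If $(u_j)$ is
bounded in some $L^q$, it has a subsequence converging in measure.

Let $\XX$ be the space of the $u\in X$ which belong to $SBV\cap L^\infty$
and have $\nabla u\in L^p$. If $u\in\XX$ and $P(G)<\infty$, then
$u\chi_G\in\XX$, $\nabla(u\chi_G)=\chi_G\nabla u$ and
$J_{u\chi_G}\subs(J_u\cap G^1)\cup\bd G$. Moreover $u\chi_G$ vanishes
wherever $u$ does. For scalar $z\in SBV$ and Borel $B$ the coarea formula
gives
\[
\int_\R\HH(B\cap\bd\{z>t\}\sm J_z)\,dt=\int_B|\nabla z|\,dx .
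\]
We also recall that intersection with a convex set does not increase the
perimeter of a set in $\PP$.

An \emph{$\eta$-set} is a countable union $N$ of open balls whose radii
satisfy $\sum r_i^{n-1}\le\eta$. Then $P(N)\le C\eta$ and
$|N|\le C\eta^{n/(n-1)}$. A set of $\HH$-measure at most $\eta>0$ is
contained in a $C\eta$-set. The next lemma gives convenient forms of the
boxing inequality and of the quasi-semicontinuity of $BV$ functions
\cite{CDLP1}.

\begin{lemma}\label{quasi}
{\rm(a)} If $F_k\in\PP$ and $\sum_kP(F_k)<\infty$, then $\HH$-a.e. point
belongs to $F_k^0$ for all large $k$.

{\rm(b)} If $P(G)<\infty$ and $\eta>0$, there are an open set $U\supset G^1$
and an $\eta$-set $N$ with $U\sm N\subset G^1$.
\end{lemma}
\begin{proof}
By the relative isoperimetric inequality, a set which fills exactly half
of a ball of radius $\rho$ has perimeter at least $c_n\rho^{n-1}$ in it.

(a) Every point of $F_k^1$ is the centre of such a ball. By Vitali's
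covering lemma, $F_k^1\cup\bd F_k$ lies in a $CP(F_k)$-set. Hence the upper
limit of these sets is $\HH$-null.

(b) Take a compact $K\subset\bd G$ with $\HH(\bd G\sm K)<\eta$. By Vitali's
lemma there is a $C\eta$-set $N$ containing $\bd G\sm K$ and all the balls
$B_\rho(y)\subset\R^n\sm K$ with $P(G;B_\rho(y))\ge c_n\rho^{n-1}$. Given
$x\in G^1$, choose $r$ with $B_{2r}(x)\cap K=\emptyset$ and
$|B_{2r}(x)\sm G|<|B_r|/2$. If $y\in B_r(x)\cap G^0$, then $G$ fills half of
$B_\rho(y)$ for some $\rho<r$, so $y\in N$. Thus $B_r(x)\sm N\subset G^1$.
Let $U$ be the union of these balls and rename $\eta$.
\end{proof}

\begin{theorem}[Theorems 1.1 and 5.1 of \cite{CCS}]\label{ccs}
Let $Q$ be a cube, $s\in(1,\infty)$ and $u\in GSBD^s(Q)$.

{\rm(a)} There are a set $\omega\subset Q$ with
$|\omega|\le C(n,s)\HH(J_u)^{n/(n-1)}$ and a rigid motion $a$ such that
\[
\int_{Q\sm\omega}\big(|u-a|^s+|\nabla u-\nabla a|^s\big)dx
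\le C(Q,s)\int_Q|e(u)|^sdx .
\]

{\rm(b)} For every $\eta>0$ there are a closed finite union $\Gamma$ of $C^1$
hypersurfaces with $\HH(\Gamma\triangle J_u)<\eta$, a finite union of closed
cubes $\omega'$, a set $\omega''\in\PP$ and
$w\in W^{1,s}(Q\sm(\Gamma\cup\omega');\R^n)$ such that
$P(\omega')+P(\omega'')<\eta$ and $u=w$ a.e. outside $\omega'\cup\omega''$.
\end{theorem}

\begin{lemma}\label{lusin}
For $u\in X$ and $\eta>0$ there is $\omega\in\PP$ with $P(\omega)<\eta$ and
$u\chi_{\R^n\sm\omega}\in\XX$.
\end{lemma}
\begin{proof}
In case (G) apply Theorem~\ref{ccs}(b) in a cube containing $\overline\Om$.
Setting $u$ equal to zero on $\omega'\cup\omega''$ produces a function in
$GSBV^p$, by \cite[Proposition 4.4]{AFP}. So we may assume $u\in GSBV^p$.
Its traces are finite $\HH$-a.e. (apply \cite[Theorem 5.2]{DM} to each
$u_ie_1$), hence $\HH(J_u\cap\bd\{|u|>t\})\to0$ as $t\to\infty$. By the
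coarea formula $t\mapsto\HH(\bd\{|u|>t\}\sm J_u)$ is integrable. Take
$\omega=\{|u|>t\}$ for a suitable large $t$.
\end{proof}

\subsection{The measure $\mu$ and the density $\beta$}

\begin{proposition}\label{measure}
Assume {\rm(Hp)}. Then $\mu$ is a Borel measure with $\mu\le C(n)\HH$, and
$\beta$ is a Borel function with $\beta(x,\nu)=\beta(x,-\nu)\ge1$. Neither
changes if $(E_j)$ is replaced by a subsequence.
\end{proposition}
\begin{proof}
The quantities $\sigma_k(E_j\cap K)$ and $m_j^k(U,\Pi)$ increase with $K$
and $U$, and
\begin{equation}\label{eq:lip}
|m_j^k(U,\Pi)-m_j^k(U,\Pi')|\le k|U\cap(\Pi\triangle\Pi')|.
\end{equation}
Comparing with the sets in (Hp), we see that for rational $k$ the
$\limsup_j$ in \eqref{eq:mu} and \eqref{eq:beta} can be replaced by
$\liminf_j$. This proves the last assertion. Monotonicity and
\eqref{eq:lip} also show that $m^k(\cdot,\cdot,r)$ is lower semicontinuous,
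so $\beta$ is Borel. Its symmetry is clear. For $\rho<1$, scaling gives
\[
r^{1-n}m^{L/r}(x,\nu,r)\ge
\inf_G\big\{P(G;B_\rho)+L|B_\rho\cap(G\triangle\Pi_{0,\nu})|\big\}.
\]
By lower semicontinuity of the perimeter the right-hand side tends to
$\alpha\rho^{n-1}$ as $L\to\infty$. Hence $\beta\ge1$.

Since $\sigma_k$ is finitely subadditive, $c_k$ is countably subadditive on
open sets, and $\mu$ is an outer measure. The bound $\mu\le C\HH$ follows
from
\begin{equation}\label{eq:ball}
c_k(B_r(x))\le Cr^{n-1}(1+kr).
\end{equation}
It remains to check Carath\'eodory's criterion. Let
$\operatorname{dist}(B',B'')=3\delta>0$ and let $A\supset B'\cup B''$ be
open. Let $A',A''$ be the parts of $A$ at distance less than $\delta$ from
$B',B''$, and let $K'\subset A'$, $K''\subset A''$ be compact. Cut a
competitor $W$ for $E_j\cap(K'\cup K'')$ along
$\{\operatorname{dist}(\cdot,B')=t\}$. For a suitable
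$t\in(\delta,2\delta)$ the two parts have total perimeter at most
$P(W)+2|W|/\delta$. Therefore $c_k(A')+c_k(A'')\le c_l(A)$ for
$l\ge k+2/\delta$, and $\mu(B')+\mu(B'')\le\mu(B'\cup B'')$.
\end{proof}

\section{A Korn Type Estimate}\label{korn}

This section is needed only in case (G), and here $d=n$.

\begin{theorem}\label{cut}
Let $u_j\in\XX$ converge in measure, with
$\|e(u_j)\|_p+\HH(J_{u_j})\le M$. For every $\theta\in(0,1)$ there are sets
$V_j\in\PP$ such that
\[
|V_j|+\HH(\bd V_j\sm J_{u_j})\le2\theta M,\qquad
\sup_j\int_{\R^n\sm V_j}|\nabla u_j|^pdx<\infty .
\]
\end{theorem}

We first remove the parts of the body which are weakly attached to the
rest. Let $P(D)<\infty$ and let $J$ be a Borel set with $\HH(J)<\infty$. We
call $(D,J)$ a \emph{$\kappa$-pair} if
\begin{equation}\label{eq:trace}
P(F)+\HH(J\cap F^1)\le\kappa\big(\HH(\bd F\cap D^1\sm J)+|F|\big)
\qquad\text{for all }F\in\PP,\ F\subset D.
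\end{equation}
This is the $BV$ trace inequality for sets in the cracked domain $D\sm J$.

\begin{lemma}\label{pair}
Given $J$ and $\theta\in(0,1)$, there is $V\in\PP$ such that
$|V|+\HH(\bd V\sm J)\le2\theta\HH(J)$ and $(\R^n\sm V,J)$ is a
$(4/\theta)$-pair.
\end{lemma}
\begin{proof}
Modulo null sets, $\PP$ is complete for the distance $P(V\triangle V')$.
Consider
\[
\mathcal E(V):=\HH(\bd V\sm J)+\theta\HH(J\cap\bd V)
+2\theta\HH(J\cap V^0)+|V|.
\]
If $F=V\triangle V'$, then
$|\mathcal E(V)-\mathcal E(V')|\le P(F)+2\HH(J\sm F^0)+|F|$. So $\mathcal E$
is continuous, by Lemma~\ref{quasi}(a). Ekeland's principle \cite{E} gives
$V$ with $\mathcal E(V)\le\mathcal E(\emptyset)=2\theta\HH(J)$ and
$\mathcal E(V)\le\mathcal E(V')+\frac\theta2P(V\triangle V')$ for all $V'$.
Take $V'=V\cup F$ with $F\subset D:=\R^n\sm V$. At $\HH$-a.e. point the
densities of $V$, $F$, $D\sm F$ are a permutation of $(1,0,0)$ or
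$(\frac12,\frac12,0)$. Hence
\[
\HH(\bd F\cap\bd D\sm J)+\theta\HH(J\cap\bd F)+2\theta\HH(J\cap F^1)
\le\HH(\bd F\cap D^1\sm J)+|F|+\tfrac\theta2P(F).
\]
Add $\HH(\bd F\cap D^1\sm J)$ to both sides. The left-hand side is then at
least $\theta P(F)+2\theta\HH(J\cap F^1)$, and \eqref{eq:trace} follows.
\end{proof}

From now on $s\in(1,p)$ is fixed.

\begin{lemma}\label{grid}
Let $Q$ be a cube and $v_k\in GSBD^s(Q)$, with $\|e(v_k)\|_s\to0$ and
$\HH(J_{v_k})\le M$. Given $\tau>0$, there are a partition of $Q$ into
finitely many congruent cubes $q$, sets $\omega_k$ with
$|\omega_k|\le\tau$, and rigid motions $a_k^q$ such that
\[
\lim_k\sum_q\int_{q\sm\omega_k}
\big(|v_k-a_k^q|^s+|\nabla v_k-\nabla a_k^q|^s\big)dx=0 .
\]
If moreover $v_k\to0$ in measure, then $\nabla v_k\to0$ in measure.
\end{lemma}
\begin{proof}
Use cubes of side $\rho$. Those with $\HH(J_{v_k}\cap q)>\eta\rho^{n-1}$
have total volume at most $M\rho/\eta$, and we put them in $\omega_k$. In
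each of the others we apply Theorem~\ref{ccs}(a) and add the exceptional
set to $\omega_k$. Its measure is at most $C\eta^{n/(n-1)}|q|\le|q|/2$.
Choosing first $\eta$ and then $\rho$ small proves the first claim. If
$v_k\to0$ in measure, then in the cubes of the second kind the affine maps
$a_k^q$ tend to zero in measure on half of $q$. So $\nabla a_k^q\to0$ there,
and the second claim follows because $\tau$ is arbitrary.
\end{proof}

\begin{lemma}\label{good}
There is $\Lambda=\Lambda(n,s,\kappa)\ge1$ such that for every $\tau>0$ some
$\e>0$ has the following property. Let $(D,J)$ be a $\kappa$-pair, let
$u\in SBV\cap L^\infty(\R^n;\R^n)$ with $J_u\subset J$, and put $v:=u\chi_D$.
If $Q$ is a cube of side at most $1$, $t>0$ and
\[
\fint_{3Q}|\nabla v|^sdx\le t^s,\qquad\fint_{3Q}|e(v)|^sdx\le(\e t)^s,
\]
then $|Q\cap\{|\nabla v|>\Lambda t\}|\le\tau|Q|$.
\end{lemma}
\begin{proof}
Dilations by a factor at least $1$ preserve \eqref{eq:trace}. We may thus
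assume that $Q$ is the open unit cube and $t=1$. Put $Q':=3Q$. Suppose that,
for some $\Lambda$ and $\tau$, there are $(D_k,J_k,u_k,v_k)$ with
\[
\int_{Q'}|\nabla v_k|^sdx\le3^n,\qquad\int_{Q'}|e(v_k)|^sdx\to0,\qquad
|Q\cap\{|\nabla v_k|>\Lambda\}|>\tau .
\]
We show that $\Lambda\le C(n,s,\kappa)$, passing freely to subsequences.
Testing \eqref{eq:trace} with $D_k\cap B$, for a fixed ball $B\supset Q'$,
shows that $P(D_k;Q')$ and $\HH(J_{v_k}\cap Q')$ are bounded.

\emph{Step 1: a rigid piece with large rotation.}
Apply Lemma~\ref{grid} in $Q$ with $\tau/2$. For some cube $q$ the sets
$Y_k:=q\cap\{|\nabla v_k|>\Lambda\}\sm\omega_k$ have measure at least
$\tau|q|/2$. They are a.e. contained in $D_k$. Put $a_k:=a_k^q$. The
matrices $\nabla a_k$ are bounded, so $\nabla a_k\to A$ with
$|A|\ge\Lambda$. By the coarea formula there are $t_k\in(1,2)$ such that
$G_k:=Q'\cap D_k\cap\{|v_k-a_k|<t_k\}$ have bounded perimeters. Define
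\[
w_k:=v_k-a_k\ \text{ on }G_k,\qquad w_k:=3e_1\ \text{ on }Q'\sm G_k .
\]
By compactness in $SBV$ \cite[Theorems 4.7, 4.8]{AFP}, $w_k\to w$ a.e., where
$w\in SBV(Q';\R^n)$, $e(w)=0$ and $\HH(J_w)<\infty$. Lemma~\ref{grid},
applied to $w_k-w$, gives $\nabla w_k\to\nabla w$ in measure, hence in $L^1$.

Let $F:=\{w=0\}$. Since $w_k\chi_{Y_k}\to0$ in measure, $|F\cap Q|>0$. Also
$|F\sm G_k|\to0$ and $\nabla w=0$ a.e. on $F$. Thus $\nabla v_k\to A$ in
measure on $F$, and by Fatou's lemma
\begin{equation}\label{eq:LF}
\Lambda^s|F|\le3^n .
\end{equation}

\emph{Step 2: the piece is almost detached.}
By \cite[Theorem A.1]{CGP}, an $SBD$ function with $e(w)=0$ and
$\HH(J_w)<\infty$ is piecewise rigid. That is, $w=\sum_ib_i\chi_{R_i}$,
where the $b_i$ are rigid motions, $(R_i)$ is a partition of $Q'$ and
$\sum_iP(R_i)<\infty$. Hence
\begin{equation}\label{eq:odelta}
\int_{\{\delta\le|w|\le2\delta\}}\big|\nabla|w|\big|\,dx
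=\int_\delta^{2\delta}\sum_{i:\nabla b_i\ne0}
\HH(R_i^1\cap\{|b_i|=t\})\,dt=o(\delta)\qquad(\delta\to0).
\end{equation}
Indeed, $\{|b_i|<t\}$ is convex, so the $i$-th term is at most $P(R_i)$. It
tends to zero with $t$, because a non-zero skew-symmetric matrix has rank at
least two. Dominated convergence then applies.

For $t<1$ we have $\{|w_k|<t\}=Q'\cap D_k\cap\{|u_k-a_k|<t\}$. For
$\delta<1/2$ the coarea formula yields
\[
\int_\delta^{2\delta}\HH\big(Q'\cap\bd\{|w_k|<t\}\cap D_k^1\sm J_k\big)dt
\le\int_{\{\delta<|w_k|<2\delta\}}\big|\nabla|w_k|\big|\,dx .
\]
As $\nabla w_k\to\nabla w$ in $L^1$, the upper limit of the right-hand side
is bounded by \eqref{eq:odelta}. Letting $\delta\to0$ slowly with $k$, we
obtain sublevel sets $F_k\subset D_k$ of $|w_k|$ such that
\[
|F_k\triangle F|\to0,\qquad\eta_k:=\HH(Q'\cap\bd F_k\cap D_k^1\sm J_k)\to0 .
\]

\emph{Step 3: the piece is large.}
Fix $x\in Q\cap F^1$. For a.e. $\rho<1$, \eqref{eq:trace} and the
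isoperimetric inequality give
\[
c_n|F_k\cap B_\rho(x)|^{\frac{n-1}n}\le
\kappa\big(\HH(F_k^1\cap\partial B_\rho(x))+\eta_k+|F_k\cap B_\rho(x)|\big).
\]
For $\rho\le\rho_0(n,\kappa)$ the last term can be absorbed. Integrate in
$\rho$ over an arbitrary interval and let $k\to\infty$. The positive function
$y(\rho):=|F\cap B_\rho(x)|$ then satisfies $c_ny^{(n-1)/n}\le2\kappa y'$
a.e. in $(0,\rho_0)$. Hence $|F|\ge c(n,\kappa)>0$, and \eqref{eq:LF} bounds
$\Lambda$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{cut})]
Take $V_j$ from Lemma~\ref{pair} with $J=J_{u_j}$, and put
$v_j:=u_j\chi_{\R^n\sm V_j}$. We claim that
\begin{equation}\label{eq:korn}
\|\nabla v_j\|_p\le C\big(\|e(v_j)\|_p+\|\nabla v_j\|_s\big)
\end{equation}
with $C$ independent of $j$. We use a level set argument in the manner of
Caffarelli and Peral \cite{CP}. Let $g:=|\nabla v_j|$, let
$t>t_0:=\|g\|_s$, and let $\mathcal M$ be the uncentred maximal operator on
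cubes. Consider the maximal dyadic cubes $q$ of side at most $1$ with
$\fint_{3q}g^s>t^s$. They are disjoint, they lie in $\{\mathcal Mg^s>t^s\}$,
and they cover almost all of $\{g>\Lambda t\}$. None has side $1$. So the
parent $Q$ of $q$ has side at most $1$ and $\fint_{3Q}g^s\le t^s$. Either
Lemma~\ref{good} applies to $Q$, or
$q\subset\{\mathcal M|e(v_j)|^s>(\e t)^s\}$. Therefore
\[
|\{g>\Lambda t\}|\le2^n\tau|\{\mathcal Mg^s>t^s\}|
+|\{\mathcal M|e(v_j)|^s>(\e t)^s\}| .
\]
Multiply by $pt^{p-1}$, integrate, and use that $\mathcal M$ is bounded on
$L^{p/s}$:
\[
\Lambda^{-p}\|g\|_p^p\le t_0^p|\Om|+C\tau\|g\|_p^p+C\e^{-p}\|e(v_j)\|_p^p .
\]
Since $\|g\|_p<\infty$ and $\Lambda$ does not depend on $\tau$, a small
$\tau$ gives \eqref{eq:korn}.

Suppose that $T_j:=\|\nabla v_j\|_p\to\infty$ along a subsequence. Then
$v_j/T_j\to0$ in measure, $e(v_j)/T_j\to0$ in $L^p$ and
$\HH(J_{v_j})\le3M$. By Lemma~\ref{grid}, $\nabla v_j/T_j\to0$ in measure,
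hence in $L^s$. This contradicts \eqref{eq:korn}.
\end{proof}

\section{Proof of the Main Result}\label{proof}

In this section (Hp) is in force. By Proposition~\ref{measure} we may pass
to subsequences without changing $\Phi$. We first prove both inequalities
in $\XX$, starting with the lower bound.

\begin{proposition}\label{lb}
Let $v_j,v\in\XX$, where $v_j$ vanishes on $E_j$, $v_j\to v$ in measure and
$\sup_j\|\nabla v_j\|_p<\infty$. Then $\Phi(v)\le\liminf_j\HH(J_{v_j})$.
\end{proposition}
\begin{proof}
We may assume that the lower limit is a finite limit, that
$\HH\res J_{v_j}$ converges weakly$^*$ to a measure $\lambda$, and that
$|\nabla v_j|\rightharpoonup g$ in $L^p$. It suffices to bound $\lambda$
from below on each of the sets $J_v^1$, $S_v$, $J_v^2$. By the closure
theorem $\HH(J_v\cap A)\le\lambda(\overline A)$ for open $A$. Hence
$\HH(J_v^1)\le\lambda(J_v^1)$.

\emph{Step 1: $\mu(S_v)\le\lambda(S_v)$.}
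Fix $\delta,\eta>0$ and put $B:=S_v\cap\{|\tilde v|>2\delta\}$. Choose
$t\in(\delta,2\delta)$ such that $G:=\{|v|>t\}$ has finite perimeter. Then
$B\subset G^1$. Take $U$ and $N$ from Lemma~\ref{quasi}(b), an open set $A$
with $B\subset A\subset U$, and a compact $K\subset A$. Let
$\varphi\in C_c^1(A;[0,1])$ equal $1$ on $K$, and set
\[
z_j:=\varphi\max\{1-2|v_j|/\delta,0\}.
\]
Since $|v|>\delta$ a.e. on $A\sm N$, we have $|\{z_j\ne0\}\sm N|\to0$. By
H\"older's inequality $\int_{\R^n\sm N}|\nabla z_j|\,dx\to0$. The coarea
formula gives $t_j\in(0,1)$ with $\{z_j>t_j\}\in\PP$ and
\[
\HH\big(\bd\{z_j>t_j\}\sm(N\cup J_{v_j})\big)\to0 .
\]
Put $W_j:=\{z_j>t_j\}\cup N$. We have $\tilde z_j=1$ $\HH$-a.e. on
$E_j\cap K$, so $E_j\cap K\subs W_j^1$. As $N$ is open,
$\bd W_j\subset\bd N\cup(\bd\{z_j>t_j\}\sm N)$. Thus
\[
\limsup_j\sigma_k(E_j\cap K)\le
\lambda(\operatorname{supp}\varphi)+P(N)+k|N|,
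\]
and $c_k(A)\le\lambda(A)+C\eta+Ck\eta^{n/(n-1)}$. Take the infimum over $A$,
then let $\eta\to0$, and then $k\to\infty$. We get $\mu(B)\le\lambda(B)$,
and we conclude by letting $\delta\to0$.

\emph{Step 2: $\int_{J_v^2}\beta\,d\HH\le\lambda(J_v^2)$.}
At $\HH$-a.e. $x\in J_v^2$ the limit
$\ell(x):=\lim_{r\to0}\lambda(\overline B_r(x))/(\alpha r^{n-1})$ exists and
$\int_{B_r(x)}g\,dy=o(r^{n-1})$. Moreover
$\int_{J_v^2}\ell\,d\HH\le\lambda(J_v^2)$. Fix such an $x$. Write $v^\pm$
for the traces at $x$, and put $\nu:=\nu_v(x)$ and
$4\delta:=\min\{|v^+|,|v^-|,|v^+-v^-|\}$. For $t_j\in(\delta,2\delta)$ the
sets $G_j^\pm:=\{|v_j-v^\pm|<t_j\}$ are disjoint, and they have density zero
wherever $\tilde v_j=0$. Given a rational $r$, choose $t_j$ by the coarea
formula so that
\[
\HH\big(B_r(x)\cap(\bd G_j^+\cup\bd G_j^-)\big)\le
\HH(J_{v_j}\cap B_r(x))+\frac2\delta\int_{B_r(x)}|\nabla v_j|\,dy .
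\]
By convergence in measure and the definition of the traces,
\[
\limsup_j|B_r(x)\cap\Pi_{x,\pm\nu}\sm G_j^\pm|\le
|B_r(x)\cap\Pi_{x,\pm\nu}\cap\{|v-v^\pm|\ge\delta/2\}|=o(r^n).
\]
Hence $m^{L/r}(x,\nu,r)\le\lambda(\overline B_r(x))+o(r^{n-1})$ for each
$L$, and $\beta(x,\nu)\le\ell(x)$.
\end{proof}

For the upper bound we need a joining lemma. Let $h^{-1}>10$ be an integer.
Given $x,\nu,r$, use coordinates $(y',y_n)$ centred at $x$ with $e_n=\nu$.
Define a flat cylinder and its two faces by
\[
Z(s):=\{|y'|<(1-h)r,\ |y_n|<s\},\qquad
Z^\pm(s):=\{|y'|<(1-h)r,\ y_n=\pm s\}.
\]
Note that $Z(4hr)\subset\subset B_r(x)$, and that its lateral boundary has
area at most $Chr^{n-1}$.

\begin{lemma}\label{joining}
Let $b:=\beta(x,\nu)<\infty$. For every small rational $r$ and all large $j$
there are $s_j\in(hr,2hr)$ and disjoint sets $G_j^\pm$ of finite perimeter
in $Z(4hr)$ such that $E_j\cap Z(4hr)\subs(G_j^+\cup G_j^-)^0$, the same
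inclusion holds for $E_j\cap\partial Z(s_j)$, and
\begin{gather}
\HH\big(Z(s_j)\cap(\bd G_j^+\cup\bd G_j^-)\big)\le(1+h)b\,\alpha r^{n-1},
\label{eq:j1}\\
\sum_\pm\HH\big(Z^\pm(s_j)\sm(G_j^\pm)^1\big)\le2hb\,\alpha r^{n-1}.
\label{eq:j2}
\end{gather}
\end{lemma}
\begin{proof}
Take $L=h^{-2}$ in \eqref{eq:beta}, and $\rho<r$ with
$Z(4hr)\subset\subset B_\rho(x)$. For small rational $r$ and large $j$ there
are competitors $G_j^\pm$ for $m_j^{L/r}(B_\rho(x),\Pi_{x,\nu})$ with cost
less than $(1+h)b\alpha r^{n-1}$. This gives the inclusions and
\eqref{eq:j1}. It also gives
$\sum_\pm|B_\rho(x)\cap\Pi_{x,\pm\nu}\sm G_j^\pm|\le2h^2b\alpha r^n$.
Averaging over the slices $s\in(hr,2hr)$ yields \eqref{eq:j2}.
\end{proof}

The next statement allows three ways of treating $J_u^2$: inserting an
optimal microstructure, cutting out a whole layer, or cutting out the
obstacles independently of the crack. For $\Gamma=J_u^2$ we have
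$\Psi=\Phi(u)$.

\begin{proposition}\label{ub}
Let $u\in\XX$, let $J_u^2=\Gamma\cup\Gamma'\cup\Gamma''$ be a Borel
partition, and assume that
\[
\Psi:=\HH(J_u^1)+\int_\Gamma\beta(x,\nu_u)\,d\HH+2\HH(\Gamma')
+\HH(\Gamma'')+\mu(S_u\cup\Gamma'')<\infty .
\]
There are $u_j\in\XX$ vanishing on $E_j$ such that
$|u_j|\le\|u\|_\infty$, $u_j\to u$ in measure, $\nabla u_j\to\nabla u$ in
$L^p$ and $\limsup_j\HH(J_{u_j})\le\Psi$.
\end{proposition}
\begin{proof}
Fix $\delta>0$ and $h$ as above. Constants $C$ depend only on $n$ and
$\Psi$. Put $w:=\max\{|u|-\delta,0\}\,u/|u|$, with $w=0$ where $u=0$. Then
$w\in\XX$, $J_w\subs J_u$ and $|\nabla w|\le|\nabla u|$. As $\delta\to0$,
$w\to u$ uniformly and $\nabla w\to\nabla u$ in $L^p$. Choose
$t\in(0,\delta)$ with $G:=\{|u|>t\}\in\PP$, so that $w=0$ outside $G$.

\emph{Step 1: covering the crack.}
Let $\Sigma:=J_u^1\cup\Gamma\cup\Gamma'$, and let $b$ equal $1$,
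$\beta(\cdot,\nu_u)$, $2$ on these three sets respectively. Orient $J_u^1$
so that $u^-=0$. At $\HH$-a.e. $x\in\Sigma$, with $\nu=\nu_u(x)$,
rectifiability gives as $r\to0$
\[
\frac{\HH(J_u\cap\overline B_r(x))}{\alpha r^{n-1}}\to1,\quad
\frac{\HH(\Sigma\cap Z(hr))}{\alpha r^{n-1}}\to(1-h)^{n-1},\quad
\frac1{\alpha r^{n-1}}\int_{\Sigma\cap B_r(x)}b\,d\HH\to b(x).
\]
For $x\in J_u^1$ and small $r$ we also have
\begin{equation}\label{eq:oneside}
|G\cap B_r(x)\cap\{y_n<0\}|\le h^2r^n .
\end{equation}
By the Vitali--Besicovitch theorem, we cover $\Sigma$ up to measure $h$ by
finitely many disjoint closed balls $B_i$ with centres $x_i\in\Sigma$ and
rational radii $r_i<h$. We take the radii so small that the three ratios are
within $h$ of their limits, that \eqref{eq:oneside} holds if $x_i\in J_u^1$,
and that Lemma~\ref{joining} applies if $x_i\in\Gamma$. Put $b_i:=b(x_i)$
and $Z_*:=\bigcup_iZ_i(hr_i)$. Then
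\begin{gather}
\HH(\Sigma\sm Z_*)+\sum_i\HH(J_u\cap B_i\sm Z_*)+\sum_i|B_i|\le Ch,
\label{eq:c1}\\
\sum_ib_i\alpha r_i^{n-1}\le\int_\Sigma b\,d\HH+Ch,\qquad
\sum_i\alpha r_i^{n-1}\ge\HH(\Sigma)-Ch .\label{eq:c2}
\end{gather}

\emph{Step 2: modification along the crack.}
We define $w_j$ by changing $w$ in one cylinder $Z(s)$, $hr<s<2hr$, in each
ball $B_i$. We omit the index $i$ on $Z$, $r$ and $s$.

If $x_i\in\Gamma'$, take any such $s$ and put $w_j:=0$ in $Z(s)$.

If $x_i\in J_u^1$, use \eqref{eq:oneside} to choose $s$ with
$\HH(Z^-(s)\sm G^0)\le hr^{n-1}$, and put $w_j:=0$ in $Z(s)$. No jump is
created on $Z^-(s)\cap G^0$.

If $x_i\in\Gamma$, take $s=s_j$ and $G_j^\pm$ from Lemma~\ref{joining}.
Reflect $w$ across the planes $y_n=\pm hr$, and set in $Z(s)$
\[
w_\pm(y):=w\big(y',\pm(hr+|y_n\mp hr|)\big),\qquad
w_j:=w_+\chi_{G_j^+}+w_-\chi_{G_j^-}.
\]
The functions $w_\pm$ use only values of $w$ in $Z(4hr)\sm Z(hr)$, each at
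most twice, and they do not jump on the planes of reflection. Moreover
$w_\pm=w$ near $Z^\pm(s)$. So no jump is created on
$Z^\pm(s)\cap(G_j^\pm)^1$.

In all three cases, using \eqref{eq:j1} and \eqref{eq:j2} in the last one,
\[
\HH(J_{w_j}\cap B_i)\le(1+Ch)b_i\alpha r_i^{n-1}+C\HH(J_u\cap B_i\sm Z_*),
\qquad\int_{B_i}|\nabla w_j|^pdx\le C\int_{B_i}|\nabla u|^pdx .
\]
By \eqref{eq:c1} and \eqref{eq:c2}, for large $j$,
\begin{equation}\label{eq:wj}
\HH(J_{w_j})\le\int_\Sigma b\,d\HH+\HH(\Gamma'')+Ch .
\end{equation}
The set $\{w_j\ne0\}$ is contained in the union of $G\sm Z_*$ and of
finitely many sets $Z(s)\cap G_j^\pm$. The latter have density zero
$\HH$-a.e. on $E_j$. Hence $w_j$ vanishes on $E_j\cap(Z_*\cup G^0)$.

\emph{Step 3: the remaining obstacles.}
Lemma~\ref{quasi}(b), applied to $\R^n\sm G$, gives an open $U\supset G^0$
and an $h$-set $N$ with $U\sm N\subset G^0$. Since $u\in BV$, we have
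$\R^n\sm G^0\subs S_u\cup J_u$. Enlarge $N$ to a $Ch$-set containing the
exceptional set of this inclusion and $\Sigma\sm Z_*$. Then
\[
K:=\R^n\sm(U\cup N\cup Z_*)
\]
is a compact subset of $S_u\cup\Gamma''$. By \eqref{eq:mu},
$\limsup_j\sigma_{1/h}(E_j\cap K)\le\mu(K)$. So for large $j$ there are
$W_j\in\PP$ with
\[
E_j\cap K\subs W_j^1,\qquad P(W_j)+|W_j|/h\le\mu(S_u\cup\Gamma'')+h .
\]
Put $u_j:=w_j\chi_{\R^n\sm(W_j\cup N)}$. Since
$\R^n=K\cup N\cup Z_*\cup G^0$, this function vanishes on $E_j$. In
particular it is zero a.e. outside $\Om$, and $u_j\in\XX$. By \eqref{eq:wj},
$\HH(J_{u_j})\le\Psi+Ch$. Finally, $u_j=w$ outside
$Y_j:=W_j\cup N\cup\bigcup_iB_i$, where $|Y_j|\le Ch$, and
$\|\nabla u_j-\nabla w\|_p\le C\|\nabla u\|_{L^p(Y_j)}$. A diagonal argument,
with $h\to0$ and $\delta\to0$, ends the proof.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
For $u\in X$ choose $\omega_k$ by Lemma~\ref{lusin} with
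$P(\omega_k)<2^{-k}$, and put $u^k:=u\chi_{\R^n\sm\omega_k}\in\XX$. On
$\omega_k^0$ the functions $u^k$ and $u$ have the same approximate limits and
traces. On $\omega_k^1$ the approximate limit of $u^k$ is zero, and
$\HH$-a.e. point of $\bd\omega_k$ lies outside $S_{u^k}\cup J_{u^k}^2$. So
$\Phi(u^k)\le\Phi(u)+2^{-k}$. By Lemma~\ref{quasi}(a), the bound
$\mu\le C\HH$ and Fatou's lemma, also $\Phi(u)\le\liminf_k\Phi(u^k)$. Thus
\begin{equation}\label{eq:uk}
\Phi(u^k)\to\Phi(u).
\end{equation}

\emph{Upper bound.} Let $\FF(u)<\infty$. We have $\DD u^k\to\DD u$ in $L^p$,
and $u^k\to u$ in measure, and in $L^q$ if $u\in L^q$. Apply
Proposition~\ref{ub} to each $u^k$ with $\Gamma=J^2_{u^k}$. The bulk term is
strongly continuous in $L^p$, so \eqref{eq:uk} and a diagonal argument give
a recovery sequence.

\emph{Lower bound.} Let $u_j\to u$ in measure with $\FF_j(u_j)$ bounded. By
the closure theorem and the convexity of $f$, $u\in X$ and the bulk term is
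lower semicontinuous. We may assume that $\ell:=\lim_j\HH(J_{u_j})$ exists,
and we have to show $\Phi(u)\le\ell$. By Lemma~\ref{lusin} with $\eta=1/j$
we may also assume $u_j\in\XX$.

Fix $k$ and $\theta\in(0,1)$. In case (G) take $V_j$ and $M$ from
Theorem~\ref{cut}. In case (MS) take $V_j=\emptyset$ and $M=0$. Along a
subsequence $V_j\to V$ locally in measure, where $V\in\PP$ and
$|V|\le2\theta M$. The functions $u_j\chi_{\R^n\sm(V_j\cup\omega_k)}$ vanish
on $E_j$, have gradients bounded in $L^p$, and converge to
$u^{k,\theta}:=u^k\chi_{\R^n\sm V}$. By Proposition~\ref{lb},
\[
\Phi(u^{k,\theta})\le\ell+2\theta M+2^{-k}.
\]
As $\theta\to0$ we have $u^{k,\theta}\to u^k$ in measure, and
$|\nabla u^{k,\theta}|\le|\nabla u^k|$. Proposition~\ref{ub} and a diagonal
argument therefore give $z_j\in\XX$ vanishing on $E_j$, with $z_j\to u^k$ in
measure, $\sup_j\|\nabla z_j\|_p<\infty$ and
$\limsup_j\HH(J_{z_j})\le\ell+2^{-k}$. By Proposition~\ref{lb} again,
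$\Phi(u^k)\le\ell+2^{-k}$. Now use \eqref{eq:uk}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{bounds})]
The sets $J^2_{u^k}$ cover $\HH$-almost all of $J_u^2$, and
$S_{u^k}\subs S_u$. So we may assume $u\in\XX$. By Propositions~\ref{lb} and
\ref{ub}, $\Phi(u)\le\Psi$ for every partition of $J_u^2$. The choice
$\Gamma'=J_u^2$ shows that $\Phi(u)<\infty$. Cancelling finite terms, we
then get
\[
\int_B\beta\,d\HH\le2\HH(B),\qquad\int_B\beta\,d\HH\le\HH(B)+\mu(B)
\]
for all Borel $B\subset J_u^2$. This is the upper bound in \eqref{eq:bounds}.

For the lower bound, carry out Step 1 of Proposition~\ref{ub} with
$\Sigma=B$ and $b=\beta(\cdot,\nu_u)$. In the $i$-th ball take $Z=Z(s_j)$ and
$G_j^\pm$ from Lemma~\ref{joining}, and put
$W_j^i:=Z\sm(G_j^+\cup G_j^-)$. Each interface of a partition belongs to
exactly two of its sets, so
\[
P(W_j^i;Z)+P(G_j^+;Z)+P(G_j^-;Z)
=2\HH\big(Z\cap(\bd G_j^+\cup\bd G_j^-)\big).
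\]
By \eqref{eq:j2} and the Gauss--Green formula for the constant field $\nu$,
$P(G_j^\pm;Z)\ge(1-Chb_i)\alpha r_i^{n-1}$. Also by \eqref{eq:j2}, the part
of $\bd W_j^i$ on $\partial Z$ has measure at most $Chb_ir_i^{n-1}$. Hence
\eqref{eq:j1} and \eqref{eq:c2} give
\[
\sum_iP(W_j^i)\le2\int_B(\beta-1)\,d\HH+Ch .
\]
The union of the $W_j^i$ has measure at most $Ch$, and it has density one
$\HH$-a.e. on $E_j\cap Z_*$. Cover $B\sm Z_*$ by a $Ch$-set $N$. By
\eqref{eq:ball},
\[
c_k(Z_*\cup N)\le2\int_B(\beta-1)\,d\HH+Ch(1+k).
\]
Letting $h\to0$ and then $k\to\infty$, we find
$\mu(B)\le2\int_B(\beta-1)\,d\HH$. This proves \eqref{eq:bounds}. The last
assertion follows, since both of its sides are infinite when
$\mu(S_u)=\infty$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{minima})]
Comparison with $u=0$ bounds the energy of an asymptotically minimizing
sequence, which is therefore precompact in measure. The additional term is
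lower semicontinuous by Fatou's lemma, and it is continuous along recovery
sequences converging in $L^q$. Apply Theorem~\ref{main}.
\end{proof}

\section{Applications and Examples}\label{examples}

\subsection{Separated holes}
The next result extends the periodic Dirichlet case of \cite{FG1} to
Griffith's energy and to holes of varying shapes and positions.

\begin{theorem}\label{holes}
Let $\Om$ be Lipschitz and $E_j=(\R^n\sm\Om)\cup\bigcup_iT_j^i$, where
$T_j^i\subset B_{r_j}(x_j^i)$, the balls $B_{\e_j}(x_j^i)$ are disjoint,
$\e_j\to0$ and $r_j/\e_j\to0$. Assume that $\sigma_0(T_j^i)\le C\e_j^n$ and
that $\sum_i\sigma_0(T_j^i)\delta_{x_j^i}$ converges weakly$^*$ in $\Om$ to
$\gamma\,dx$. Then the whole sequence $\FF_j$ $\Gamma$-converges, and on $X$
the limit is
\[
\int_\Om f(x,\DD u)\,dx+\HH(J_u)+\int_{\{u\ne0\}}\gamma\,dx .
\]
\end{theorem}
\begin{proof}
Since $\Om$ is Lipschitz, $S_u\cup J_u^2\subset\Om$. By Theorems~\ref{main}
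and \ref{bounds} it suffices to prove, along any subsequence satisfying
(Hp), that $c_k(A)=\int_A\gamma\,dx$ for all open $A\subset\Om$ and
$k\ge k_0$.

Intersecting competitors with $B_{r_j}(x_j^i)$ gives
$\sigma_k(T_j^i)\le(1+Ckr_j)\sigma_0(T_j^i)$. By subadditivity,
$c_k(A)\le\int_A\gamma\,dx$. Conversely, let $T:=T_j^i\subs W^1$ and
$B:=B_{\e_j}(x_j^i)$. We claim that, for $k\ge k_0$ and large $j$,
\[
\sigma_0(T)\le(1+Cr_j/\e_j)\big(P(W;B)+k|W\cap B|\big).
\]
This is clear if $|W\cap B|\ge|B|/2$ and $k_0$ is large, or if
$P(W;B)\ge\sigma_0(T)$. Otherwise $P(W;B)\le Cr_j^{n-1}$, and the relative
isoperimetric inequality gives $|W\cap B|\le Cr_jP(W;B)$. Averaging over
$\rho\in(\e_j/2,\e_j)$, we find a radius with
$P(W\cap B_\rho(x_j^i))\le(1+Cr_j/\e_j)P(W;B)$, and the claim follows.
Summing over the balls contained in a compact subset of $A$ yields
$c_k(A)\ge\int_A\gamma\,dx$.
\end{proof}

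For instance, let the centres be $2\e_ji$, $i\in\mathbf Z^n$, and let the
holes have random shapes with $\sigma_0(T_j^i)=(2\e_j)^n\gamma_i$, where
$(\gamma_i)$ is a bounded stationary ergodic process. This is the analogue
for the $1$-capacity of the scaling hypothesis used in \cite{F}. By the
ergodic theorem (cf. \cite[Theorem 4.1]{F}), Theorem~\ref{holes} applies
almost surely with $\gamma=\mathbb E[\gamma_0]$.

\subsection{The measure does not determine the toughness}
Let $\Om=(-2,2)^n$ and $\Sigma=(0,1)^{n-1}\times\{0\}$. For $l=0,1,2$ let
$I_j^l$ be the set of $y'\in(0,1)^{n-1}$ such that the fractional part of
$jy_1$ lies in $[l/3,(l+1)/3)$. Put
\[
E_j:=(\R^n\sm\Om)\cup(I_j^0\times\{0\})\cup(I_j^1\times\{t_j\}),
\]
and pass to a subsequence satisfying (Hp).

\begin{proposition}
For both $t_j=0$ and $t_j=j^{-1/2}$ we have
$\mu\res\Om=\frac43\HH\res\Sigma$. At $\HH$-a.e. $x\in\Sigma$,
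$\beta(x,e_n)=\frac53$ in the first case and $\beta(x,e_n)=2$ in the second.
These are the two bounds in \eqref{eq:bounds}.
\end{proposition}
\begin{proof}
Let $K\subset\Om$ be a finite union of closed dyadic cubes. Thin
neighbourhoods of $E_j\cap K$ show that
$\sigma_k(E_j\cap K)\le2\HH(E_j\cap K)$. Equality holds, because almost every
vertical line through $E_j\cap K$ meets the boundary of a competitor at
least twice \cite[Theorem 3.108]{AFP}. This identifies $\mu$.
Theorem~\ref{bounds}, applied to $u=(2+\operatorname{sign}x_n)\chi_\Om e_1$,
gives $\frac53\le\beta\le2$ a.e. on $\Sigma$.

If $t_j=0$, remove a thin neighbourhood of $E_j$ from the two half-spaces.
This gives $\beta\le\frac13+\frac43$.

Let $t_j=j^{-1/2}$. At a point $x\in\Sigma$ with $b:=\beta(x,e_n)\le2$, take
$G_j^\pm$ and $s_j$ from Lemma~\ref{joining}. For $y'$ in the base of the
cylinder $Z(s_j)$, let $N_j(y')$ be the number of points of
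$\bd G_j^+\cup\bd G_j^-$ on its vertical section through $y'$. By
\eqref{eq:j1}, $\int N_j\,dy'\le(1+h)b\alpha r^{n-1}$. Let $a_j^\pm(y')$ be
the fraction of $\{y'\}\times(0,t_j)$ lying in $G_j^\pm$. The total variation
of $a_j^\pm$ is $O(1/t_j)$. Since $jt_j\to\infty$, translations of size at
most $1/j$ change $a_j^\pm$ by $o(1)$ in $L^1_{\rm loc}$.

By \eqref{eq:j2}, outside a set of $y'$ of measure $Chr^{n-1}$ the section
starts in $G_j^-$ and ends in $G_j^+$. For almost all such $y'$:
\begin{itemize}
\item on $I_j^0$ we have $N_j\ge2$, and equality forces $a_j^-=0$;
\item on $I_j^1$ we have $N_j\ge2$, and equality forces $a_j^+=0$;
\item on $I_j^2$ we have $N_j\ge1$, and equality forces $a_j^++a_j^-=1$.
\end{itemize}
Group the points into triples $y'$, $y'+e_1/(3j)$, $y'+2e_1/(3j)$ with
$y'\in I_j^0$. By the translation estimate, all three equalities hold only
for a set of triples of measure $o(1)$. Apart from these and the triples
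meeting the exceptional set, the sum of $N_j$ over a triple is at least $6$.
Hence $\liminf_j\int N_j\,dy'\ge(2-Ch)\alpha r^{n-1}$. Letting $h\to0$ gives
$b\ge2$.
\end{proof}

\end{document}
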